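\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\av}[1]{\langle#1\rangle}
\DeclareMathOperator{\pol}{pol}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{Nodal Deficiency of Neumann Eigenfunctions on Dumbbell and Chain Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the nodal deficiency of Neumann eigenfunctions on planar domains made of finitely many ends joined by thin necks. After normalization, an eigenfunction converges on each end to a profile, typically an eigenfunction or a Green's function of that end. With no assumption of symmetry, simplicity or non-vanishing, we show that the deficiency is at least the sum of the deficiencies of the profiles. When the ends are joined along a tree and the limiting data are nondegenerate, we obtain an exact formula. For symmetric dumbbells we also determine how nodal crossings open. As applications, we prove the conjecture of Beck and Lyons on almost square ends, for every symmetric neck, and we show that the first $M+1$ eigenfunctions of a nondegenerate tree of $M$ ends are Courant sharp, as conjectured by Beck, Canzani and Marzuola.
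\end{abstract}

\maketitle

\section{Introduction}

We determine how the nodal deficiency of a Neumann eigenfunction splits when its domain consists of fixed pieces connected by thin necks. Let $\Omega\subset\R^2$ be a bounded, connected Lipschitz domain, and let $u\not\equiv0$ solve
\begin{equation}\label{eq:PDE}
(\Delta+\lambda)u=0\ \text{ in }\Omega,\qquad \p_{\mathbf n}u=0\ \text{ on }\p\Omega
\end{equation}
in the weak sense. The components of $\{u\ne0\}$ are the \emph{nodal domains} of $u$, and $\nu(u)$ is their number. Let $N(\lambda,\Omega)$ count the Neumann eigenvalues strictly below $\lambda$. By Courant's theorem \cite{CH}, the \emph{nodal deficiency}
\[
\vartheta(u)=N(\lambda,\Omega)+1-\nu(u)
\]
is nonnegative. When it is zero, $u$ is called \emph{Courant sharp}.

The spectrum of a dumbbell with a collapsing neck was described by Jimbo \cite{J} and Arrieta \cite{A}. Beck, Canzani and Marzuola \cite{BCM24} bounded the Courant sharp eigenvalues of chain domains uniformly in the neck widths. Two recent papers address the deficiency itself. Beck and Lyons \cite{BL} consider a symmetric dumbbell and an eigenfunction $\phi$ of one end, under three hypotheses: its eigenvalue is simple, this eigenvalue is not a Dirichlet eigenvalue of the neck, and $\phi$ is nonzero where the neck is attached. They prove that the two associated eigenfunctions of the dumbbell have deficiency at least $2\vartheta(\phi)$, with equality if the nodal set of $\phi$ has no crossings. Beck, Canzani and Marzuola \cite{BCM26} drop the symmetry, for a rectangular neck and a simple limiting eigenvalue. They identify a Green's function as the leading term on each end where the limiting eigenfunction is zero. Under nondegeneracy conditions, they show that the deficiency is at least $\vartheta(\phi)$ and bound the nodal count from below. Their count is exact when there are no crossings and the limiting eigenvalue lies below the second eigenvalue of each such end.

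We show that both results are instances of an addition formula to which every end contributes, including the ends that carry a Green's function. The formula rests on two inequalities that hold at a fixed neck width. The first is a localized form of Courant's theorem, in the spirit of \cite{AHH} and of the constrained Morse index in \cite{BCHS}. The second comes from cutting the domain and imposing Robin conditions matched to the eigenfunction, a device that we take from Berkolaiko's work on graphs \cite{B}.

\subsection{Domain definition and statement of main results}

\begin{define}[The Chain Domain, $\Omega_\eps$]
The \emph{ends} $\Omega_1,\dots,\Omega_M$, $M\ge2$, are bounded, connected, planar Lipschitz domains with disjoint closures. They are joined by finitely many disjoint closed segments. Each segment meets $\bigcup\overline{\Omega_i}$ only at its endpoints, called \emph{junctions}, which lie on different ends. Near a junction, the end coincides with a half-disc whose diameter is perpendicular to the segment. In coordinates where a segment is $[0,L]\times\{0\}$, we thicken it to the \emph{neck}
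\[
R=\{(x,y):0<x<L,\ \eps g^-(x)<y<\eps g^+(x)\},\qquad g^\pm\in C^1([0,L]),\quad g=g^+-g^->0,
\]
where $L$ and $g^\pm$ depend on the neck. The cross-sections of $R$ are denoted by $\Gamma_x$, and $\Gamma_0,\Gamma_L$ are its \emph{mouths}. For small $\eps>0$, $\Omega_\eps$ is the union of the ends, necks and mouths. We assume that the graph with the ends as vertices and the necks as edges is connected, and write $\beta$ for its cycle rank. A \emph{dumbbell} has two ends and one neck. It is \emph{symmetric} if it is invariant under $x\mapsto L-x$.
\end{define}

The dumbbells of \cite{BL} have $g^-=0$, and those of \cite{BCM26} have constant $g^+=-g^-$. By the Dirichlet or Neumann eigenvalues of a neck we mean those of
\begin{equation}\label{eq:SL}
-(g\xi')'=\tau g\xi\quad\text{on }(0,L).
\end{equation}
The \emph{limiting spectrum} $\{\lambda_j^0\}$ is the ordered union, with multiplicity, of the Neumann spectra of the ends and the Dirichlet spectra of the necks. The $j$th eigenvalue of $\Omega_\eps$ tends to $\lambda_j^0$ (Lemma \ref{lem:spec}).

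\begin{define}[Profiles]
A \emph{convergent sequence} consists of eigenfunctions $u_n$ of $\Omega_{\eps_n}$, with $\eps_n\to0$ and eigenvalues $\lambda_n\to\mu$, such that $u_n/\norm{u_n}_{L^2(\Omega_i)}$ has a weak limit $\psi_i$ in $L^2(\Omega_i)$ for each $i$. We call $\psi_i$ the \emph{profile} on $\Omega_i$.
\end{define}

Any sequence of eigenfunctions with $\eps_n\to0$ and bounded eigenvalues has a convergent subsequence. A profile solves \eqref{eq:PDE} on $\Omega_i$, with $\lambda=\mu$, away from the junctions. At a junction $p$ it is either smooth or has a logarithmic pole, in which case we set $\psi_i(p)=\pm\infty$. Let $\pol(\psi_i)$ be the number of poles. For $\psi_i\not\equiv0$ put
\[
\vartheta(\psi_i)=N(\mu,\Omega_i)+1-\nu(\psi_i).
\]
Mark one point in each nodal domain of $\psi_i$, and let $\nu_i(u_n)$ be the number of nodal domains of $u_n$ containing a marked point. Then
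\[
d_i(u_n)=\nu(\psi_i)-\nu_i(u_n)\ge0
\]
is the number of nodal domains lost by merging. A \emph{contact point} of $\psi_i$ is a point in the closures of two distinct nodal domains of the same sign. Every contact point is a crossing of the nodal set. Finally, let $E_i$ be the possibly trivial Neumann eigenspace of $\Omega_i$ at $\mu$. Let $G_i(z,z')$ be the kernel of $(-\Delta-\mu)^{-1}$ on $E_i^\perp$, which is the usual Green's function when $E_i=\{0\}$.

\begin{theorem}\label{thm:main}
For every convergent sequence and all large $n$,
\begin{equation}\label{eq:lower}
\vartheta(u_n)\ge\sum_{i:\,\psi_i\not\equiv0}\big(\vartheta(\psi_i)+d_i(u_n)\big).
\end{equation}
If no profile vanishes at a junction of its end, then also
\begin{equation}\label{eq:upper}
\vartheta(u_n)\le\sum_{i}\big(\vartheta(\psi_i)+d_i(u_n)\big)+\beta+\sum_i\big(\dim E_i+\pol(\psi_i)-1\big).
\end{equation}
If in addition $\beta=0$, then $d_i(u_n)=0$ for each profile without contact points.
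\end{theorem}

On a tree, the two bounds agree when each profile is either an eigenfunction with a simple eigenvalue or a Green's function with one pole. The next result guarantees this from the limiting data alone.

\begin{theorem}\label{thm:exact}
Let $\beta=0$, and suppose that one of the following holds.
\begin{enumerate}
\item[(a)] The domain is a dumbbell with junctions $p_1,p_2$, and no nonzero element of $E_i$ vanishes at $p_i$. Let $\psi_i$ span $E_i$ if $E_i\neq\{0\}$, and let $\psi_i=G_i(\cdot,p_i)$ otherwise.
\item[(b)] The number $\mu$ is simple in the limiting spectrum. Call the end or neck from which it comes the root. If $\Omega_i$ is the root, let $\psi_i$ span $E_i$. Otherwise let $\psi_i=G_i(\cdot,p_i)$, where $p_i$ is the junction of $\Omega_i$ facing the root. We require that no $\psi_i$ vanish at a junction of $\Omega_i$.
\item[(c)] We have $\mu=0$, and no eigenvector of the weighted graph Laplacian
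\begin{equation}\label{eq:graph}
(\mathcal Lt)_i=|\Omega_i|^{-1}\sum_{j\sim i}k_{ij}(t_i-t_j),\qquad k_{ij}^{-1}=\int_0^L\frac{dx}{g}\ \text{ over the neck joining $\Omega_i$ to $\Omega_j$},
\end{equation}
has a zero entry. Let $\psi_i=1$.
\end{enumerate}
Then, up to nonzero constants, the $\psi_i$ are the profiles of every convergent sequence with $\lambda_n\to\mu$. For large $n$ the eigenvalue $\lambda_n$ is simple, and
\begin{equation}\label{eq:exact}
\vartheta(u_n)=\sum_{i=1}^M\big(\vartheta(\psi_i)+d_i(u_n)\big).
\end{equation}
All terms are nonnegative, and $d_i(u_n)=0$ if $\psi_i$ has no contact points.
\end{theorem}

In case (a), $\mu$ may be an eigenvalue of both ends and of the neck at once. This case contains the theorem of \cite{BL}. It also turns the bounds on the total nodal count in \cite[Theorems 1 and 2]{BCM26} into an identity, without the condition $\cos(2\sqrt\mu)\ne0$ used there.

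\subsubsection{Symmetric dumbbells}
Given a function $w$, call two nodal domains of $\phi$ of the same sign \emph{$w$-linked} if their closures share a point at which $w$ has that sign. Let $\nu_w(\phi)$ be the number of classes of the equivalence relation generated by linking.

\begin{theorem}\label{thm:sym}
On a symmetric dumbbell, let $u_n$ be a convergent sequence whose terms are all even or all odd, and let $p=(0,0)$ be the junction of $\Omega_1$. The following hold for large $n$.
\begin{enumerate}
\item[(i)] We have $\psi_1\not\equiv0$ and $\vartheta(u_n)\ge2\vartheta(\psi_1)$. If $\mu$ is not a Dirichlet eigenvalue of the neck, then $\psi_1\in E_1$.
\item[(ii)] Let $E_1=\R\phi$, with $\phi\not\equiv0$. Suppose either that $\phi(p)\ne0$, or that $\p_y\phi(p)\ne0$, $g^+(0)+g^-(0)\ne0$ and $\mu$ is not a Dirichlet eigenvalue of the neck. Then $\psi_1$ is a multiple of $\phi$ and
\[
\vartheta(u_n)=2\vartheta(\phi)+2d_1(u_n),
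\]
where $d_1(u_n)=0$ if $\phi$ has no contact points.
\item[(iii)] Let $E_1=\R\phi$ and $\phi(p)\ne0$. If the neck has a Neumann eigenfunction with eigenvalue $\mu$ and the parity of $u_n$, set
\[
w(z)=-\p_y\phi(p)\,\p_yG_1\big(z,(0,y)\big)\big|_{y=0}.
\]
Otherwise set $w(z)=\sgn(\mu-\lambda_n)\,\phi(p)\,G_1(z,p)$. Then $d_1(u_n)\ge\nu(\phi)-\nu_w(\phi)$, with equality if $w$ is nonzero at every contact point.
\end{enumerate}
\end{theorem}

Thus the inequality of \cite{BL} needs none of its three hypotheses, once $\phi$ is replaced by the profile. For their domains and a simple eigenvalue, the equality survives the removal of either one of the other two hypotheses. Part (iii) computes the loss caused by crossings.

\begin{rem}
Some condition at the junction is needed for equality. Take $L=1$, $g^\pm=\pm\frac12$ and $\Omega_1=(-\frac H2,0)\times(-\frac H2,\frac H2)$, with $1/H\notin\mathbb Z$. The function $\phi=\sin(\pi y/H)$ is Courant sharp and has no contact points. The lowest eigenfunction of the symmetric dumbbell that is odd in $y$ has two nodal domains. Its eigenvalue tends to $\pi^2/H^2$, by Neumann bracketing and by cutting off $\phi$ near $p$, and its profile is a multiple of $\phi$. There are $2+\lfloor1/H\rfloor$ smaller limiting eigenvalues, so its deficiency is at least $1+\lfloor1/H\rfloor$.

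We do not determine the exact deficiency when the error terms in \eqref{eq:upper} are positive, or when a profile vanishes at a junction outside the setting of Theorem \ref{thm:sym}(ii).
\end{rem}

\subsubsection{Courant sharp eigenfunctions}
Write $\mu_k(\Omega_i)$ for the $k$th Neumann eigenvalue of $\Omega_i$.

\begin{cor}\label{cor:tree}
Let $\beta=0$. Under condition (c), for small $\eps$ the $j$th eigenfunction of $\Omega_\eps$ has exactly $j$ nodal domains for all $j\le M$. The same holds for each $j>M$ such that $\mu=\lambda^0_j$ satisfies (a) or (b) and $\lambda_j^0\le\min_i\mu_2(\Omega_i)$. This inequality is automatic for $j=M+1$.
\end{cor}

This proves the assertion on the first $M+1$ eigenfunctions in \cite[Conjecture 1.1]{BCM26}, for chain domains as defined above. The nondegeneracy at the junctions is left informal in that conjecture, and we take it to mean the non-vanishing in (b). As also predicted there, the next eigenfunction depends on the geometry of the pieces. Under (b), it is Courant sharp if $\lambda^0_{M+2}\le\min_i\mu_2(\Omega_i)$. By \eqref{eq:exact}, it is not if $\lambda^0_{M+2}=\mu_3(\Omega_i)$ and the corresponding eigenfunction of $\Omega_i$ has two nodal domains.

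Beck and Lyons conjecture that, for generic almost square ends and a generic neck, exactly four Courant sharp eigenfunctions arise from the spectrum of the ends. No genericity of the neck is needed.

\begin{theorem}\label{thm:rect}
Consider a symmetric dumbbell whose ends are $\omega\times1$ rectangles, with $\omega^2\in(1,\frac43)$ irrational. Let the junction lie at height $y_0\in(0,1)$ on a side of length $1$, with $\cos(k\pi y_0)\ne0$ for all integers $k$. There is an $\eps_0>0$ such that, for $\eps<\eps_0$ and every $j$ with $\lambda_j^0$ in the spectrum of the ends, the $j$th eigenfunction is Courant sharp if and only if $\lambda_j^0\in\{0,\pi^2/\omega^2\}$. There are four such eigenfunctions, or five if $\pi^2/\omega^2$ is a Dirichlet eigenvalue of the neck.
\end{theorem}

The condition on $y_0$ is the standing non-vanishing assumption of \cite{BL}, and the case of five eigenfunctions is excluded by their assumption on the neck.

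\subsection{Outline}
Section \ref{sec:lower} proves \eqref{eq:lower} and describes how nodal domains merge. Section \ref{sec:est} contains the estimates in a neck, which are used in Section \ref{sec:upper} to prove \eqref{eq:upper}. In Section \ref{sec:prof} we identify the profiles and obtain Theorem \ref{thm:exact} and Corollary \ref{cor:tree}. Theorems \ref{thm:sym} and \ref{thm:rect} are proved in Sections \ref{sec:sym} and \ref{sec:rect}. We pass to subsequences freely, since each conclusion may be proved by contradiction along one. We often omit the index $n$.

\section{A Nodal Deficiency Lower Bound}\label{sec:lower}

This section uses nothing about the necks except that their mouths shrink to points. For an open set $U$ write
\[
Q_U(f,k)=\int_U\nabla f\cdot\nabla k-\lambda fk,\qquad Q_U(f)=Q_U(f,f),
\]
and let $n_-$ denote the Morse index of a form, so that $N(\lambda,\Omega)=n_-(Q_\Omega)$. We use the following standard facts about solutions of \eqref{eq:PDE}. The H\"older estimate and the Harnack inequality hold up to a Lipschitz boundary, by flattening, reflection and \cite[Chapter 8]{GT}. A nontrivial solution is analytic in the interior and cannot vanish on a boundary arc. Near an interior zero, its nodal set divides a disc into finitely many sectors. If $D$ is a nodal domain of an eigenfunction $u$, then $u1_D\in H^1(\Omega)$ and $Q_\Omega(u1_D)=0$.

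\begin{lemma}\label{lem:courant}
Let $u$ solve \eqref{eq:PDE}, and let $A_i\subset\Omega$ be disjoint nonempty open sets. Suppose that $A_i$ meets $\nu_i$ nodal domains of $u$. Let $V_i\subset H^1(\Omega)$ be a space of functions vanishing outside $A_i$ on which $Q_\Omega$ is negative definite. Then
\[
\vartheta(u)\ge\sum_i(\dim V_i+1-\nu_i).
\]
\end{lemma}

\begin{proof}
Let $Z$ be the span of the functions $u1_D$. Then $\dim Z=\nu(u)$ and $Q=Q_\Omega$ vanishes on $Z$. For $f\in V_i$ we have $Q(f,u1_D)=0$ whenever $D$ misses $A_i$, and $\sum_DQ(f,u1_D)=Q(f,u)=0$. So $W_i=\{f\in V_i:Q(f,Z)=0\}$ has dimension at least $\dim V_i-(\nu_i-1)$. The form is negative definite on $W=\bigoplus W_i$. Hence $W\cap Z=\{0\}$ and $Q\le0$ on $W\oplus Z$.

Suppose that $f\in W\oplus Z$ is orthogonal in $L^2$ to all eigenfunctions with eigenvalue below $\lambda$. Then $Q(f)=0$, so $f$ lies in $Z$ and solves \eqref{eq:PDE}. It is a multiple of $u$ on a nodal domain, and therefore everywhere. Thus $\dim W+\nu(u)-N(\lambda,\Omega)\le1$.
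\end{proof}

Let $\psi=\psi_i\not\equiv0$ be a profile. The normalized $u_n$ converge to $\psi$ uniformly on compact subsets of $\overline{\Omega_i}$ avoiding the junctions. By even reflection, the convergence is smooth in a punctured half-disc about each junction $p$. The reflection of $\psi$ is an $L^2$ solution in a punctured disc, so it is an analytic function plus a multiple of the fundamental solution. In particular, only finitely many nodal domains of $\psi$ reach $p$.

If $D\subset\Omega_i$ is any other nodal domain of $\psi$, or a nodal domain of $u_n$, let $f$ be the restriction of that function to $D$. The Sobolev inequality on $\Omega_i$ gives
\begin{equation}\label{eq:area}
\norm f_{L^2}^2\le|D|^{1/2}\norm f_{L^4}^2\le C|D|^{1/2}\norm f_{L^2}^2,\qquad\text{so}\qquad|D|\ge c_0>0.
\end{equation}
Hence $\nu(\psi)<\infty$. Area bounds of this kind are also used in \cite{BL}; see \cite{MMS} for semicontinuity of the nodal count under smooth perturbations.

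Set $S_r(p)=\overline{\Omega_i}\cap\p B_r(p)$ and $A_i=\Omega_i\setminus\bigcup_p\overline{B_r(p)}$. Singular zeros of the reflected $\psi$ are isolated. By Sard's theorem, for almost every small $r$ its zeros on each $\p B_r(p)$ are simple. By evenness, none of them is an endpoint of $S_r(p)$. We always take such an $r$, so small that $A_i$ contains the marked points.

\begin{proof}[Proof of \eqref{eq:lower}]
In each nodal domain $D$ of $\psi_i$, choose a compact connected set $K_D$ that contains the marked point. Choose these sets so large that $K=\bigcup K_D$ satisfies $|\Omega_i\setminus K|<c_0$ and contains the midpoint of every arc of $S_r(p)\setminus\{\psi_i=0\}$. For large $n$, $u_n$ has no zero on $K$, and every arc of $S_r(p)\setminus\{u_n=0\}$ meets $K$. A nodal domain of $u_n$ that meets $A_i$ either meets some $S_r(p)$ or is contained in $A_i$. In the second case \eqref{eq:area} applies. In both cases it meets $K$, so it contains a marked point. Thus exactly $\nu_i(u_n)$ nodal domains meet $A_i$.

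Functions vanishing near the junctions are dense in $H^1(\Omega_i)$. So, if $r$ was chosen small enough, there is a space $V_i$ of dimension $N(\mu,\Omega_i)$, consisting of functions that vanish on each $B_r(p)$, on which $\norm{\nabla f}^2-\mu\norm f^2$ is negative definite. This remains true with $\lambda_n$ in place of $\mu$. Extend these functions by zero and apply Lemma \ref{lem:courant}.
\end{proof}

The next lemma computes the number of mergers. Its last sentence gives the last assertion of Theorem \ref{thm:main}.

\begin{lemma}\label{lem:merge}
Let $\beta=0$, and suppose that at each junction $\psi=\psi_i$ satisfies $\psi(p)\ne0$ or $\p_y\psi(p)\ne0$. Let $\mathcal C$ be its set of contact points. Normalize $u_n$ so that $u_n\to\psi$, and suppose that
\[
u_n=\psi+t_n\big(w+o(1)\big)\quad\text{uniformly near }\mathcal C,
\]
with $t_n>0$ and $w$ continuous. Then $\nu_i(u_n)\le\nu_w(\psi)$ for large $n$, with equality if $w$ has no zero on $\mathcal C$. In particular, $d_i(u_n)=0$ if $\mathcal C$ is empty.
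\end{lemma}

\begin{proof}
It suffices to consider positive domains. Let $z\in\mathcal C\cap\overline D$ with $w(z)>0$. For a small closed disc $B$ about $z$ and large $n$, we have $u_n>0$ on $\overline D\cap B$. We claim that the component $C$ of $\overline D\cap B$ containing $z$ has a point where $\psi>0$. Since $\overline D$ is a continuum, $C$ contains a nondegenerate continuum through $z$ lying in the interior of $B$. If that continuum meets $\Omega_i$, the claim follows from the sector structure. Otherwise it contains a boundary arc, on which $\psi\not\equiv0$. So $z$ is connected to the marked point of $D$ by a fixed continuum on which $u_n>0$. Hence linked domains merge.

Now let $w\ne0$ on $\mathcal C$. Suppose that, for infinitely many $n$, a path in $\{u_n>0\}$ joins the marked points of two inequivalent domains. For small $r$, each set $\{u_n>0\}\cap S_r(p)$ is connected. As $\beta=0$, a path leaving $A_i$ through $S_r(p)$ returns through $S_r(p)$, so we may take the path in $\overline{A_i}$. Let $K_1$ be the union of the closures of the domains in the class of the first domain, and $K_2$ that of all other positive domains. The path contains a point $z_n$ equidistant from $K_1$ and $K_2$, and we may assume $z_n\to z$. Then $\psi(z)\ge0$, so $z\in K_1\cup K_2$ by the Harnack inequality. It follows that $z\in K_1\cap K_2$, which forces $w(z)<0$. The expansion then gives $\psi(z_n)>0$ for large $n$. So $z_n$ lies in exactly one of $K_1,K_2$, a contradiction.
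\end{proof}

\section{Eigenfunction Estimates in a Neck}\label{sec:est}

In this section we estimate an eigenfunction on one neck in terms of its size on the two adjacent ends. As in \cite{A}, we separate the cross-sectional mean from the remainder. Constants depend only on the geometry and on $\mu$.

Let $\av f(x)$ be the mean of $f$ over $\Gamma_x$, let $\bar f=\av f(0)$, and set $q_\lambda(\xi,\zeta)=\int_0^Lg(\xi'\zeta'-\lambda\xi\zeta)\,dx$. Differentiating the mean gives $\av f'=\av{\p_xf}+O(\eps\av{|\p_yf|})$. With the Poincar\'e and Cauchy--Schwarz inequalities, this yields, for $f\in H^1(R)$ and $\zeta\in H^1(0,L)$,
\begin{gather}
\norm{f-\av f}_{L^2(R)}\le C\eps\norm{\nabla f}_{L^2(R)},\qquad\norm{\av f'}_{L^2(0,L)}\le C\eps^{-1/2}\norm{\nabla f}_{L^2(R)},\label{eq:poinc}\\
Q_R(\zeta,f)=\eps q_\lambda(\zeta,\av f)+O\big(\eps^{3/2}\norm{\zeta'}_{L^2(0,L)}\norm{\p_yf}_{L^2(R)}\big).\label{eq:cross}
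\end{gather}
If $\Omega_i$ is the end at $x=0$, the trace embedding into $L^4(\p\Omega_i)$ gives
\begin{equation}\label{eq:trace}
|\bar f|\le C\eps^{-1/4}\norm f_{H^1(\Omega_i)}.
\end{equation}

The following is well known for dumbbells \cite{A,J}. We include a proof for our geometry.

\begin{lemma}\label{lem:spec}
The $j$th eigenvalue of $\Omega_\eps$ tends to $\lambda_j^0$ as $\eps\to0$.
\end{lemma}

\begin{proof}
For the upper bound, test with functions on the ends that vanish near the junctions and with functions in $H_0^1(0,L)$ on the necks. For the lower bound, associate with $f$ its restrictions to the ends and the functions $\sqrt\eps\av f$ on the necks, with weight $g$. On bounded subsets of $H^1(\Omega_\eps)$, this changes $L^2$ inner products by $O(\eps)$ and increases the Dirichlet energy by at most $O(\eps)$. The endpoint values of $\sqrt\eps\av f$ tend to zero by \eqref{eq:trace}. Apply Rellich's theorem and the min-max principle to the first $j$ eigenfunctions.
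\end{proof}

Now let $u=u_n$ and $\lambda=\lambda_n$. Fix a neck, with junction $p\in\p\Omega_i$ at $x=0$. A tilde denotes the corresponding object at the other junction. Put $a=a_i=\norm u_{L^2(\Omega_i)}$ and
\[
m=\av u,\qquad\rho=u-m,\qquad b=\norm m_{H^1(0,L)},\qquad\sigma=\norm{\nabla\rho}_{L^2(R)}+\eps^{3/2}b.
\]
For $f\in H^1(\Omega_i)$, define $F(f)=F_p(f)=-Q_R(u,k)$, where $k\in H^1(R)$ equals $f$ on $\Gamma_0$ and vanishes on $\Gamma_L$. This does not depend on $k$. The number $\Phi=F(1)$ is the flux through the mouth, and $Q_{\Omega_i}(u,f)=\sum_pF_p(f)$, summed over the junctions of $\Omega_i$.

Let $\Pi$ be the orthogonal projection onto $E_i$. Let $\mathcal R_\lambda$ be the inverse of $-\Delta-\lambda$ on $E_i^\perp$, extended by zero on $E_i$, and let $G^\lambda$ be its kernel. For $\lambda$ near $\mu$, $\mathcal R_\lambda$ is uniformly bounded from $H^1(\Omega_i)^*$ to $H^1(\Omega_i)$. With $v=v_p=\mathcal R_\lambda F_p$, we have
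\begin{equation}\label{eq:decomp}
u=\Pi u+\sum_pv_p\quad\text{on }\Omega_i.
\end{equation}
Finally, let $h=u-v_p$ be the regular part of $u$ at $p$.

\begin{lemma}\label{lem:est}
For $\zeta\in H^1(0,L)$, $f\in H^1(\Omega_i)$, and a fixed half-disc $B$ about $p$,
\begin{gather}
\Phi\zeta(0)+\tilde\Phi\zeta(L)=-\eps q_\lambda(m,\zeta)+O\big(\eps^{3/2}\sigma\norm\zeta_{H^1}\big),\label{eq:flux}\\
|F(f)-\Phi\bar f|\le C\sigma\norm{\nabla f}_{L^2(\Omega_i\cap B_{C\eps}(p))},\label{eq:F}\\
\norm v_{H^1}\le C(\sigma+\eps^{-1/4}|\Phi|),\qquad\norm{v-\Phi G^\lambda(\cdot,p)}_{L^2}\le C\eps^{3/4}(\sigma+|\Phi|),\label{eq:v}\\
\norm h_{C^2(\overline B)}\le C(a+|\Phi|+\eps^{3/4}\sigma),\label{eq:h}\\
\sigma\le C\big(\eps(a+\tilde a)+\eps^{3/4}b\big).\label{eq:sigma}
\end{gather}
\end{lemma}

\begin{proof}
The left side of \eqref{eq:flux} is $-Q_R(u,\zeta)$, so \eqref{eq:flux} follows from \eqref{eq:cross}. In particular, $|\Phi|\le C(\eps b+\eps^{3/2}\sigma)$.

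For \eqref{eq:F}, reflect $f-\bar f$ into $R$, cut it off at $x=\eps$, and subtract its cross-sectional means. The result $k$ equals $f-\bar f$ on $\Gamma_0$ and has $\av k=0$. By \eqref{eq:poinc} and the scale-invariant Poincar\'e inequality, $\norm{\nabla k}\le C\norm{\nabla f}_{L^2(\Omega_i\cap B_{C\eps}(p))}$. Both $Q_R(\rho,k)$ and $Q_R(m,k)$ are $O(\sigma\norm{\nabla k})$, by \eqref{eq:poinc} and \eqref{eq:cross}.

The first bound in \eqref{eq:v} follows from \eqref{eq:F} and \eqref{eq:trace}. For the second, let $\varphi\in L^2(\Omega_i)$ have norm one and put $f=\mathcal R_\lambda\varphi$, so that $\int v\varphi=F(f)$. By reflection, $f$ is bounded in $H^2\subset W^{1,8}$ near $p$. Hence $|\bar f-f(p)|+\norm{\nabla f}_{L^2(\Omega_i\cap B_{C\eps}(p))}\le C\eps^{3/4}$, and \eqref{eq:F} applies.

Near $p$, the function $h$ satisfies the Neumann condition on the whole flat side, including the mouth. It solves $(-\Delta-\lambda)h=\sum_kF(\phi_k)\phi_k$ there, where $\{\phi_k\}$ is an orthonormal basis of $E_i$. Since $|F(\phi_k)|\le C(|\Phi|+\eps\sigma)$, elliptic regularity and \eqref{eq:v} give \eqref{eq:h}.

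The traces of $\rho$ on the mouths are $u$ minus its means there, so $Q_R(u,\rho)+F(u-\bar u)+\tilde F(u-m(L))=0$. Also $F(u-\bar u)=F(h-\bar h)+Q_{\Omega_i}(v)-\Phi\bar v$. Write $\Phi_*=\eps^{-1/4}(|\Phi|+|\tilde\Phi|)$. Using \eqref{eq:poinc}--\eqref{eq:trace} and \eqref{eq:v}, we obtain
\begin{equation}\label{eq:energy}
\begin{split}
\norm{\nabla\rho}^2+\norm{\nabla v}^2+\norm{\nabla\tilde v}^2={}&-F(h-\bar h)-\tilde F\big(\tilde h-\av{\tilde h}(L)\big)\\
&+O\big(\eps^{3/2}\sigma^2+\eps^{3/2}b\sigma+\Phi_*\sigma+\Phi_*^2\big).
\end{split}
\end{equation}
Here $|F(h-\bar h)|\le C\eps\sigma\norm h_{C^1(\overline B)}$ and $\Phi_*\le C(\eps^{3/4}b+\eps^{5/4}\sigma)$. Therefore
\[
\sigma^2\le C\big(\eps(a+\tilde a)\sigma+\eps^{3/4}b\sigma+\eps^{3/2}b^2+\eps^{5/4}\sigma^2\big),
\]
which implies \eqref{eq:sigma}.
\end{proof}

Combining these bounds with $m(0)=\bar h+\bar v$ and \eqref{eq:trace} gives
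\begin{equation}\label{eq:cons}
|\Phi|+\norm v_{L^2}\le C\big(\eps b+\eps^{7/4}(a+\tilde a)\big),\qquad m(0)=h(p)+O\big(\eps^{3/4}(a+\tilde a)+\eps^{1/2}b\big).
\end{equation}
If $\mu$ is not a Dirichlet eigenvalue of the neck, then \eqref{eq:flux} with $\zeta\in H_0^1(0,L)$ gives the first of the inequalities
\begin{equation}\label{eq:nonres}
b\le C\big(|m(0)|+|m(L)|+\eps^{1/2}\sigma\big),\qquad b\le C\big(|h(p)|+|\tilde h(\tilde p)|+\eps^{3/4}(a+\tilde a)\big),\qquad b\le C(a+\tilde a).
\end{equation}
The other two follow from \eqref{eq:h}--\eqref{eq:cons}.

We call the neck \emph{dominant} if $(a+\tilde a)/b$ is bounded. Along a subsequence, either it is dominant or $b=o(a+\tilde a)$.

\begin{lemma}\label{lem:limit}
Along a subsequence, the following hold.
\begin{enumerate}
\item[(i)] If $\eps^{1/2}\sigma=o(b)$, then $m/b$ converges in $H^1(0,L)$ to a nonzero solution $\xi$ of \eqref{eq:SL} with $\tau=\mu$, and $\Phi/(\eps b)\to g(0)\xi'(0)$.
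\item[(ii)] If the neck is dominant, then (i) applies, $h(p)/b\to\xi(0)$, and $v=\Phi G_i(\cdot,p)+o(\eps b)$ in $L^2(\Omega_i)$.
\item[(iii)] If $b=o(a)$ and $\tilde a\le a$, then $\norm v_{L^2}=o(a)$ and $\psi_i(p)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), \eqref{eq:flux} shows that $q_\lambda(m/b,\cdot)\to0$ in the dual of $H^1_0$. So a weak limit $\xi$ solves \eqref{eq:SL}, and $m/b\to\xi$ uniformly. Testing with $m/b-\xi$ minus its affine interpolant gives strong convergence, whence $\xi\ne0$. Taking $\zeta=1-x/L$ gives the limit of the flux. Part (ii) follows from \eqref{eq:v}, \eqref{eq:sigma} and \eqref{eq:cons}. In (iii), \eqref{eq:cons} gives $\norm v_{L^2}=o(a)$ and $h(p)=o(a)$. By \eqref{eq:h}, $h/a\to\psi_i$ uniformly near $p$.
\end{proof}

\section{A Nodal Deficiency Upper Bound}\label{sec:upper}

We now cut $\Omega_\eps$ into pieces and show that only the ends contribute to the deficiency. A \emph{cut} is a semicircle $S_r(p)$ or a cross-section $\Gamma_x$ on whose closure $u\ne0$. We also require that $\p_{\mathbf n}u\in L^2$ on the cut and that Green's formula hold there, which is true for almost every cross-section. On a piece $P$ bounded by cuts, set
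\[
Q^P(f)=Q_P(f)-\int_{\text{cuts}}\alpha f^2,\qquad\alpha=\frac{\p_{\mathbf n}u}{u},\qquad\vartheta_P=n_-(Q^P)+1-\nu(u|_P),
\]
where $\mathbf n$ points out of $P$. The form $Q^P$ on $H^1(P)$ is closed and semibounded, has discrete spectrum, and has $u|_P$ in its kernel.

\begin{lemma}\label{lem:cut}
For any finite family of disjoint cuts, $\vartheta(u)\le\beta+\sum_P\vartheta_P$. If $Q^P$ is positive definite on a subspace of codimension at most $j$, then $n_-(Q^P)\le j-1$. If this holds with $j=2$, then $\vartheta_P\le0$.
\end{lemma}

\begin{proof}
The boundary terms cancel in pairs, so $\sum_PQ^P(f|_P)=Q_{\Omega_\eps}(f)$ and $N(\lambda,\Omega_\eps)\le\sum_Pn_-(Q^P)$. Each cut glues one pair of nodal domains, so $\nu(u)\ge\sum_P\nu(u|_P)-\#\text{cuts}$. Since $\#\text{cuts}=\#\text{pieces}-1+\beta$, the first claim follows.

The span of $u|_P$ and a maximal negative subspace is nonpositive, which proves the second claim. Let $j=2$. If $u$ changes sign in $P$, then $\vartheta_P\le1+1-2$. If it does not, then it cannot be orthogonal to a nonnegative ground state of $Q^P$. So $n_-(Q^P)=0$ and $\vartheta_P\le0$.
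\end{proof}

The next lemma provides enough cuts in a neck.

\begin{lemma}\label{lem:neckcuts}
Suppose that $\eps^{1/2}\sigma=o(b)$, let $\xi$ be as in Lemma \ref{lem:limit}, and fix $\eta>0$. For large $n$ there are cuts $\Gamma_{x_1},\dots,\Gamma_{x_k}$ dividing the neck into parts of length at most $\eta$, with the following property. If $S$ is a part adjacent to $\Gamma_{x_j}$, $f\in H^1(S)$ and $t=\av f(x_j)$, then
\begin{equation}\label{eq:stub}
\norm f_{L^2(S)}^2\le C\big(\eps\eta t^2+\eta^2\norm{\nabla f}_{L^2(S)}^2\big),\qquad\Big|\int_{\Gamma_{x_j}}\alpha f^2\Big|\le\Lambda_j\eps\big(t^2+\norm{\nabla f}^2_{L^2(S)}\big).
\end{equation}
Here $C$ is independent of $\eta$, and $\Lambda_j$ is independent of $n$. If $\xi(0)\ne0$, then $\Lambda_1$ stays bounded as $\eta\to0$.
\end{lemma}

\begin{proof}
Normalize $b=1$ and put $e=u-\xi$. By \eqref{eq:poinc}, $\norm e_{L^2(R)}^2=o(\eps)$. For $\chi\in C_c^\infty(0,L)$, \eqref{eq:cross} gives
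\[
\norm{\nabla(\chi e)}^2-\norm{\chi'e}^2-\lambda\norm{\chi e}^2=Q_R(e,\chi^2e)=-Q_R(\xi,\chi^2e)=o(\eps)+O\big(\eps^{3/2}\norm{\nabla(\chi e)}\big).
\]
Hence $\norm{\nabla(\chi e)}^2=o(\eps)$. Fix disjoint closed intervals $I_j\subset(0,L)$ free of zeros of $\xi$, such that any choice of $x_j\in I_j$ has mesh at most $\eta$. Choose $x_j\in I_j$ with $\int_{\Gamma_{x_j}}|\nabla e|^2=o(\eps)$ and with Green's formula valid. Then $e\to0$ uniformly on $\Gamma_{x_j}$, so this is a cut, and
\[
\norm\alpha_{L^2(\Gamma_{x_j})}\le C\sqrt\eps\,\big(1+\sup_{I_j}|\xi'/\xi|\big).
\]
By scaling, $\norm f_{L^4(\Gamma_{x_j})}^2\le C\sqrt\eps\,(t^2+\norm{\nabla f}_{L^2(S)}^2)$. This proves the second bound in \eqref{eq:stub}. The first follows from \eqref{eq:poinc} on $S$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:upper}]
By Lemma \ref{lem:limit}(iii), every neck is dominant. Cut each neck as in Lemma \ref{lem:neckcuts}, and cut along every $S_r(p)$. We choose $r$ and $\eta$ small, and then $n$ large. On $S_r(p)$ the coefficient $\alpha$ converges uniformly to $\alpha_\infty=\p_{\mathbf n}\psi_i/\psi_i$. We have $|\alpha_\infty|\le C$ if $\psi_i(p)$ is finite, and $|\alpha_\infty|\le C/(r|\log r|)$ at a pole.

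A piece $P$ other than the sets $A_i$ is either a part of a neck, or the union of such a part with a half-disc. It is bounded by two cuts. Let $f$ have mean zero on both. On the part of the neck, \eqref{eq:stub} holds with $t=0$. On the half-disc, $r^{-2}\norm f^2+r^{-1}\int_{S_r}f^2\le C\norm{\nabla f}^2$. Hence $Q^P(f)\ge\frac12\norm{\nabla f}^2$, and $\vartheta_P\le0$ by Lemma \ref{lem:cut}.

Now consider $P=A_i$. Let $Q_\infty$ be the form $Q^P$ with $(\mu,\alpha_\infty)$ in place of $(\lambda,\alpha)$. Let $Y\subset H^1(A_i)$ consist of the functions that have mean zero on $S_r(p)$ for each pole $p$, and that are orthogonal in $L^2(A_i)$ to the eigenfunctions of $\Omega_i$ with eigenvalue at most $\mu$. We claim that $Q_\infty$ is positive definite on $Y$ for small $r$.

By scaling, functions on $A_i$ extend to $\Omega_i$ with $H^1$ bounds uniform in $r$. Moreover $\int_{S_r}f^2\le Cr^{1/2}\norm f_{H^1}^2$ in general, and $\int_{S_r}f^2\le Cr\norm{\nabla f}^2$ if the mean on $S_r$ is zero. So on $Y$ the boundary terms are $o(1)\norm f_{H^1}^2$ as $r\to0$. If the claim failed along a sequence $r\to0$, the normalized extensions would have a weak limit $f\in H^1(\Omega_i)$ with $\norm f=1$ and $\norm{\nabla f}^2\le\mu$. This limit would be orthogonal to all eigenfunctions with eigenvalue at most $\mu$, which is impossible.

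Since $Q_\infty$ is a compact perturbation of the squared $H^1$ norm, it is coercive on $Y$. So $Q^P$ is positive definite on $Y$ for large $n$, and Lemma \ref{lem:cut} gives
\[
n_-(Q^P)\le N(\mu,\Omega_i)+\dim E_i+\pol(\psi_i)-1.
\]
Finally, $\nu(u|_{A_i})\ge\nu_i(u)$. Summing over the pieces proves \eqref{eq:upper}.
\end{proof}

\section{Profiles of the Perturbed Eigenfunctions}\label{sec:prof}

To apply Theorem \ref{thm:main}, we need to know the profiles. On a dumbbell we have $h=\Pi u$ and $u=\Pi u+v$, and \eqref{eq:F} gives, for each fixed $\phi\in E_i$,
\begin{equation}\label{eq:shift}
(\mu-\lambda)\int_{\Omega_i}u\phi=F(\phi)=\Phi\phi(p)+O\big(\eps(\sigma+|\Phi|)\big).
\end{equation}

\begin{lemma}\label{lem:dumbbell}
On a dumbbell, one of the following holds along a subsequence.
\begin{enumerate}
\item[(i)] The neck is dominant. On each end $a\ge c\eps b$, and $u/a$ converges in $L^2$ to a nonzero element of $E_i+\R G_i(\cdot,p_i)$.
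\item[(ii)] On an end with the larger value of $a_i$, the profile is a nonzero element of $E_i$ that vanishes at $p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b=o(a+\tilde a)$, then Lemma \ref{lem:limit}(iii) gives (ii). Let the neck be dominant. Since $(\xi(0),\xi'(0))\ne(0,0)$, Lemma \ref{lem:limit} shows that $\norm{\Pi u}\ge cb$ or $\norm v\ge c\eps b$. Thus $a\ge c\eps b$, and $u/a$ is within $o(1)$ of the stated finite-dimensional space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}]
\emph{Case (a).} Alternative (ii) of Lemma \ref{lem:dumbbell} is excluded. If $E_i=\{0\}$, the profile is a multiple of $G_i(\cdot,p_i)$. If $E_i=\R\phi$ with $\phi(p_i)\neq0$, then \eqref{eq:shift} gives $|\Phi|\le C|\lambda-\mu|a+o(\eps b)=o(a)$. So $v=o(a)$ and the profile is a multiple of $\phi$.

\emph{Case (b).} Let $\Omega_i$ be an end other than the root. Let $b_i$ be the value of $b$ for the neck attached at $p_i$, and let $\Omega_{i'}$ be the other end of that neck. Let $T_i$ consist of $\Omega_i$ and of the ends and necks that it separates from the root. Denote by $a_i^*$ the largest of the numbers $a$ and $b$ over $T_i$.

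No member of $T_i$ has $\mu$ as an eigenvalue. By \eqref{eq:decomp} and \eqref{eq:cons}, each of its ends has $a\le C\eps(a_i^*+b_i+a_{i'})$. By \eqref{eq:nonres}, the same bound holds for $b$ on each of its necks. Hence
\begin{equation}\label{eq:subtree}
a_i^*\le C\eps(b_i+a_{i'}).
\end{equation}
This has two consequences.

First, if the neck at $p_i$ is dominant, then the profile on $\Omega_i$ is a nonzero multiple of $G_i(\cdot,p_i)$. Indeed, $a_i^*\le C\eps b_i$, so $\xi(0)=0$ by \eqref{eq:h} and Lemma \ref{lem:limit}(ii). Thus $\xi'(0)\ne0$ and $|\Phi|\ge c\eps b_i$. The other junctions of $\Omega_i$ contribute $O(\eps a_i^*)$ to \eqref{eq:decomp}. So $u=\Phi G_i(\cdot,p_i)+o(\eps b_i)$ in $L^2(\Omega_i)$.

Second, if the profile on $\Omega_{i'}$ is nonzero at its junction with this neck, then the neck is dominant. Otherwise \eqref{eq:subtree} gives $a_i+b_i=o(a_{i'})$, contradicting Lemma \ref{lem:limit}(iii).

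These two facts identify all profiles by induction, once we treat the root. If the root is a neck, then \eqref{eq:subtree} for its two ends shows that it is dominant. If the root is an end $\Omega_k$, then \eqref{eq:nonres} and \eqref{eq:subtree} give $a_i+b_i\le Ca_k$ for each neighbor $\Omega_i$. So $u=\Pi u+O(\eps a_k)$ in $L^2(\Omega_k)$, and the profile spans $E_k$.

\emph{Case (c).} Normalize $\max_ia_i=1$. By \eqref{eq:nonres}, every $b$ is bounded. By \eqref{eq:decomp} and \eqref{eq:cons}, $u$ tends to a constant $t_i$ in $L^2(\Omega_i)$, and $t\ne0$. On the neck from $\Omega_i$ to $\Omega_j$, \eqref{eq:flux} and \eqref{eq:cons} show that $m$ converges weakly to the solution of $(g\xi')'=0$ with endpoint values $t_i,t_j$, and that $\Phi/\eps\to k_{ij}(t_j-t_i)$. Since $\sum_p\Phi_p=-\lambda\int_{\Omega_i}u$, the ratio $\lambda/\eps$ converges and $t$ is an eigenvector of \eqref{eq:graph}, as in \cite{JM}. So every $t_i$ is nonzero and the profiles are nonzero constants.

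In all three cases, no profile vanishes at a junction and $\dim E_i+\pol(\psi_i)=1$. Theorem \ref{thm:main} therefore gives \eqref{eq:exact}. If $\lambda_n$ were multiple along a subsequence, we could choose $u_n$ to vanish at a fixed point where $\psi_1\ne0$, contradicting the identification of the profile.

It remains to check that $\vartheta(\psi_i)\ge0$ for a Green's function, as observed in \cite{BCM26}. Its restrictions to the $\nu(\psi_i)-1$ nodal domains away from the pole span a space on which $\norm{\nabla f}^2-\mu\norm f^2$ vanishes. This form is nondegenerate, so $\nu(\psi_i)-1\le N(\mu,\Omega_i)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:tree}]
For $j\le M$ we have $\lambda_j^0=0$, and every term in \eqref{eq:exact} is zero. For the other indices, $N(\mu,\Omega_i)=1$ for all $i$. Each $\psi_i$ changes sign: an eigenfunction has mean zero, while $G_i(\cdot,p_i)$ has integral $-1/\mu$ and tends to $+\infty$ at $p_i$. Hence $\vartheta(\psi_i)+d_i(u)=2-\nu_i(u)\le0$, and $\vartheta(u)=0$. As the eigenvalues are simple, the $j$th eigenfunction has $j$ nodal domains.
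\end{proof}

\section{Nodal Domains on a Symmetric Dumbbell}\label{sec:sym}

In this section we prove Theorem \ref{thm:sym}. By parity, $a=\tilde a$ and the two ends contribute equally to every sum. We write $\phi_y=\p_y\phi(p)$, and $\bar y=\frac\eps2(g^+(0)+g^-(0))$ is the height of the center of the mouth.

\begin{proof}[Proof of Theorem \ref{thm:sym}(i)]
Lemma \ref{lem:dumbbell} shows that both profiles are nonzero, so \eqref{eq:lower} applies. If $\mu$ is not a Dirichlet eigenvalue of the neck, then $b\le Ca$ by \eqref{eq:nonres}. Hence $v=o(a)$ and $\psi_1\in E_1$.
\end{proof}

When $\phi(p)\ne0$, part (ii) is a case of Theorem \ref{thm:exact}(a). When $\phi(p)=0$, we show that an off-center neck still receives a nonzero boundary value, of order $\eps$.

\begin{proof}[Proof of Theorem \ref{thm:sym}(ii) for $\phi(p)=0$]
By (i) we may normalize $u$ so that $h=\Pi u=\phi$. Then \eqref{eq:nonres} gives $b=O(\eps^{3/4})$. Lemma \ref{lem:est} and \eqref{eq:shift} now give
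\[
\sigma+\norm v_{H^1}+\norm{\nabla u}_{L^2(R)}=O(\eps),\qquad|\Phi|+\norm v_{L^2}+|\lambda-\mu|=O(\eps^{7/4}).
\]
We claim that $\bar v=o(\eps)$.

The functions $U_n(X,Y)=\eps^{-1}\big(u(\eps X,\bar y+\eps Y)-m(0)\big)$ have locally bounded energy. A subsequence converges weakly and locally to a harmonic function $U$ on $J=\{X<0\}\cup\{|Y|<g(0)/2\}$. It satisfies the Neumann condition, and $\nabla U-(0,\phi_y)1_{\{X<0\}}\in L^2(J)$. So the part $U^e$ of $U$ that is even in $Y$ has finite energy. There are cutoffs $\chi\uparrow1$ on $J$ with $\norm{\nabla\chi}_{L^2}\to0$, and testing with $\chi^2\arctan U^e$ shows that $U^e$ is constant.

Let $f$ be the mean of $-\pi^{-1}\log|z-z'|$ over $z'\in\Gamma_0$, multiplied by a fixed radial cutoff about $p$. Its normal derivative on $\p\Omega_1$ is $|\Gamma_0|^{-1}1_{\Gamma_0}$, and $(\Delta+\lambda)f$ is bounded in $L^2(\Omega_1)$. Also $\bar f=O(|\log\eps|)$. Green's formula gives
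\[
\bar v=Q_{\Omega_1}(v,f)+O(\norm v_{L^2})=F(f)+o(\eps)=F(f-\bar f)+o(\eps).
\]
In the variables $(X,Y)$, the restriction of $f-\bar f$ to the mouth is the trace of a fixed, compactly supported function $k\in H^1(\R^2)$ that is even in $Y$. Therefore
\[
\eps^{-1}F(f-\bar f)\to-\int_{J\cap\{X>0\}}\nabla U\cdot\nabla k=-\int_{J\cap\{X>0\}}\nabla U^e\cdot\nabla k=0,
\]
which proves the claim.

It follows that $m(0)=\phi_y\bar y+o(\eps)$. By \eqref{eq:nonres}, $b$ is comparable to $\eps$. So $\eps^{1/2}\sigma=o(b)$, and Lemma \ref{lem:neckcuts} applies with $\xi(0)\ne0$. We use only the cuts in the neck. As in Section \ref{sec:upper}, the pieces between two cuts have $\vartheta_P\le0$.

Let $P$ be the piece formed by $\Omega_1$ and the first part $S$ of the neck. By \eqref{eq:poinc}, $\eps t^2\le2\eps\bar f^2+C\eta\norm{\nabla f}_{L^2(S)}^2$ for $f\in H^1(P)$. Since $\Lambda_1$ is bounded, \eqref{eq:stub} and \eqref{eq:trace} give, for small $\eta$,
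\[
Q^P(f)\ge Q_{\Omega_1}(f)-C\eps^{1/2}\norm f_{H^1(\Omega_1)}^2+\tfrac12\norm{\nabla f}_{L^2(S)}^2.
\]
This is positive definite on the functions whose restriction to $\Omega_1$ is orthogonal to the first $N(\mu,\Omega_1)+1$ eigenfunctions. Hence $\vartheta_P\le N(\mu,\Omega_1)+1-\nu_1(u)$, and likewise at the other end. Lemma \ref{lem:cut} and \eqref{eq:lower} give the formula. Lemma \ref{lem:merge} gives the statement about contact points.
\end{proof}

For part (iii) we need the first correction to $\phi$. It is normally a monopole at $p$. At a Neumann eigenvalue of the neck the flux is too small, and a dipole takes over.

\begin{proof}[Proof of Theorem \ref{thm:sym}(iii)]
The neck is dominant. Normalize $b=1$ and $\norm\phi_{L^2}=1$, and write $u=t\phi+v$. Away from the mouth, $v$ satisfies the Neumann condition and
\begin{equation}\label{eq:veq}
(-\Delta-\lambda)v=(\lambda-\mu)t\phi.
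\end{equation}
The limit $\xi$ has the parity of $u$, and the solutions of \eqref{eq:SL} of a given parity form a line. So $\xi'(0)=0$ exactly when the neck has a Neumann eigenfunction as in the statement. By Lemma \ref{lem:merge}, it suffices to show that $u/t=\phi+t_n(w+o(1))$ locally uniformly away from $p$, with $t_n>0$.

Suppose that $\xi'(0)\ne0$. Then $|\Phi|$ is comparable to $\eps$, and \eqref{eq:shift} gives $(\mu-\lambda)t=\Phi\phi(p)(1+o(1))$. By Lemma \ref{lem:limit}(ii), $v/\Phi\to G_1(\cdot,p)$ in $L^2$. By \eqref{eq:veq}, the convergence is locally uniform away from $p$. The expansion follows with $t_n=|\lambda-\mu|/\phi(p)^2$.

Suppose that $\xi'(0)=0$. Then $\xi(0)\ne0$ and $t$ has a nonzero limit. We may assume $\phi_y\ne0$. Otherwise $w=0$, and the assertion follows from (ii). Since $q_\mu(m,\xi)=0$, taking $\zeta=\xi$ in \eqref{eq:flux} gives
\[
2\Phi\xi(0)=O\big(\eps|\lambda-\mu|+\eps^{3/2}\sigma\big).
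\]
By \eqref{eq:shift}, $|\lambda-\mu|\le C(|\Phi|+\eps\sigma)$, so $|\Phi|\le C\eps^{3/2}\sigma$. Inserting this in \eqref{eq:energy} gives $\sigma\le C\eps$. Thus $\Phi=O(\eps^{5/2})$ and $\lambda-\mu=O(\eps^2)$.

Let $\Psi=F(y-\bar y)$, which is $O(\eps^2)$ by \eqref{eq:F}. If $f$ is bounded in $C^2$ near $p$ and $\p_xf(p)=0$, then \eqref{eq:F} applied to $f-y\,\p_yf(p)$ yields
\begin{equation}\label{eq:dipole}
F(f)=\Psi\,\p_yf(p)+O(\eps^{5/2}).
\end{equation}
Hence \eqref{eq:energy} becomes
\[
\norm{\nabla\rho}^2+2\norm{\nabla v}^2=-2t\phi_y\Psi+O(\eps^{5/2}).
\]
On $\Gamma_0$ we have $\rho-(v-\bar v)=t(\phi-\bar\phi)$, whose $L^2$ norm is at least $c\eps^{3/2}$. The scaled trace inequality on the two sides of the mouth then gives $\norm{\nabla\rho}+\norm{\nabla v}\ge c\eps$. So $t_n=-\Psi/(t\phi_y)$ is positive and comparable to $\eps^2$.

Finally, let $\varphi$ be a unit vector in $L^2(\Omega_1)$ that vanishes on a fixed disc about $p$. Apply \eqref{eq:dipole} to $f=\mathcal R_\lambda\varphi$, recalling that $\int v\varphi=F(f)$. This shows that $v/\Psi\to\p_yG_1(\cdot,(0,y))|_{y=0}$ in $L^2$ away from $p$. By \eqref{eq:veq} the convergence is locally uniform, and the expansion follows.
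\end{proof}

\section{Courant Sharp Eigenfunctions for Almost Square Ends}\label{sec:rect}

We first reduce Theorem \ref{thm:rect} to finitely many eigenvalue branches. The next lemma is the uniform Pleijel theorem of \cite{BCM24}. We give a short proof valid for our regularity assumptions, following the localization method of \cite{L}.

\begin{lemma}\label{lem:pleijel}
There are $\Lambda_0,\eps_0>0$ such that, for $\eps<\eps_0$, no eigenfunction of $\Omega_\eps$ with $\lambda>\Lambda_0$ is Courant sharp.
\end{lemma}

\begin{proof}
Let $\Omega_0=\bigcup\Omega_i$, and take a smooth open set $U\Subset\Omega_0$ with $|\Omega_0\setminus U|<\delta$. Choose smooth functions with $\chi_0^2+\chi_1^2=1$, where $\chi_0=1$ on $U$ and $\chi_0$ has compact support in $\Omega_0$. For a nodal domain $D$ and $f=u1_D$, we have $\sum_j\norm{\nabla(\chi_jf)}^2\le(\lambda+C_\delta)\norm f^2$.

If $\norm{\chi_0f}^2\ge\frac9{10}\norm f^2$, the Faber--Krahn inequality gives $|D\cap\Omega_0|\ge5\pi/(\lambda+C_\delta)$. For the remaining domains, the functions $\chi_1f$ are disjointly supported, vanish on $U$, and have Rayleigh quotient at most $s=10(\lambda+C_\delta)$. So their number is at most the number of Neumann eigenvalues up to $s$ of $\Omega_0\setminus\overline U$ and of the necks. For the first set, Weyl's law gives at most $\delta s/(4\pi)+o(s)$. Each neck is uniformly bi-Lipschitz to $(0,L)\times(0,\eps)$, and so contributes at most $(1+C\sqrt s)(1+C\eps\sqrt s)$. Thus, uniformly in $\eps$,
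\[
\nu(u)\le\frac{|\Omega_0|}{5\pi}\lambda+C(\delta+\eps)\lambda+o(\lambda).
\]
Dirichlet bracketing gives $N(\lambda,\Omega_\eps)\ge|\Omega_0|\lambda/(4\pi)-o(\lambda)$. It remains to take $\delta$ and $\eps_0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rect}]
Use coordinates in which $\Omega_1=(0,\omega)\times(0,1)$ and $p=(\omega,y_0)$. The eigenfunctions $\phi_{k,l}=\cos(k\pi X/\omega)\cos(l\pi Y)$ have simple eigenvalues and are nonzero at $p$. So Theorem \ref{thm:exact}(a) applies to each of them. The corresponding eigenfunctions of $\Omega_\eps$ have simple eigenvalues, and hence are even or odd. By Lemmas \ref{lem:spec} and \ref{lem:pleijel}, we may treat one pair $(k,l)$ at a time.

The function $\phi_{k,l}$ has $(k+1)(l+1)$ nodal domains. It can be Courant sharp only if $\phi_{k+1,0}$ and $\phi_{0,l+1}$ have larger eigenvalues, that is, if $\omega^2l^2<2k+1$ and $k^2<(2l+1)\omega^2$. For $1<\omega^2<\frac43$, this leaves $(0,0)$, $(1,0)$, $(1,1)$ and $(2,2)$. By \eqref{eq:exact}, no other pair produces a Courant sharp eigenfunction. The first two are Courant sharp and have no contact points, so all their branches are Courant sharp. By Lemma \ref{lem:spec} there are four of these, or five in the resonant case.

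For $k=1,2$, let $Z_k$ be the set of crossings of $\phi_{k,k}$. Four distinct nodal domains meet at each crossing. By Theorem \ref{thm:sym}, it therefore suffices to show that both possible functions $w$ are nonzero somewhere on $Z_k$. The condition on $y_0$ gives $y_0\notin\{\frac14,\frac12,\frac34\}$, so $\p_Y\phi_{k,k}(p)\ne0$. Let $H_k=\sum_{z\in Z_k}G_1(z,\cdot)$, taken at the eigenvalue $\mu$ of $\phi_{k,k}$. We show that $H_k(p)\ne0$ and $\p_YH_k(p)\ne0$.

The function $H_k$ is the unique solution of $(-\Delta-\mu)H_k=\sum_{z\in Z_k}\delta_z$ that satisfies the Neumann condition and is orthogonal to $\phi_{k,k}$. Hence $H_2(X,Y)=H_1(2X,2Y)$, where $H_1$ is extended by even reflections. For $k=1$ we have $\mu=\pi^2(1+\omega^{-2})$. With $\theta=2\pi(Y-\frac12)$, separation of variables gives
\[
H_1(0,Y)=H_1(\omega,Y)=-\frac1{2\sqrt\mu\,\sin(\sqrt\mu\,\omega/2)}+\sum_{j\ge1}c_j\cos j\theta,\qquad c_j=\frac1{\kappa_j\sinh(\kappa_j\omega/2)},
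\]
where $\kappa_j=(4\pi^2j^2-\mu)^{1/2}$. Since $\sqrt\mu<\sqrt2\pi$ and $\sqrt\mu\,\omega/2<\pi$, the first term is less than $-1/(2\sqrt2\pi)$. Also $\kappa_j\ge j\kappa_1$, $\kappa_1>\sqrt2\pi$ and $\kappa_1\omega/2>\log9$. These give $c_1<1/(4\sqrt2\pi)$ and $jc_j\le9^{1-j}c_1$. Therefore $\sum c_j\le\frac98c_1<1/(2\sqrt2\pi)$, and $H_1(\omega,Y)<0$ for every $Y$. Using $|\sin j\theta|\le j|\sin\theta|$, we also find
\[
|\p_YH_1(\omega,Y)|\ge2\pi c_1|\sin\theta|\Big(1-\sum_{j\ge2}j\,9^{1-j}\Big)=\frac{47}{32}\pi c_1|\sin\theta|.
\]
This is positive unless $2Y\in\mathbb Z$, and so it is positive at $Y=y_0$ and at $Y=2y_0$. Thus at least one crossing opens in each end, and every branch arising from $\phi_{1,1}$ or $\phi_{2,2}$ has deficiency at least $2$.
\end{proof}

\end{document}
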